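\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Irredundant Families of Subcubes:\\ the Aharoni--Holzman Conjecture is False}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of \(k\)-dimensional subcubes of the \(n\)-cube is {\em irredundant} if each member has a vertex lying in no other member. Aharoni and Holzman conjectured in 1991 that when \(k>n/2\), such a family has at most \(\binom{n}{k}\) members. We show that the conjecture fails by a constant factor: whenever \(k\geq n/2\) and \(k-n/2=o(\sqrt{n})\), there is an irredundant family of size at least \((\tfrac43-o(1))\binom{n}{k}\). By an upper bound of Meshulam, the factor is never more than 2, and it tends to 1 when \((k-n/2)/\sqrt{n}\to\infty\). We also give an explicit counterexample in which every subcube passes through one of six fixed vertices.
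\end{abstract}

\section{Introduction}
It will be convenient to take the \(n\)-cube to be \(Q_n=\{-1,1\}^n\), and to abbreviate \(\pm1\) to \(\pm\). We write \([n]=\{1,\ldots,n\}\). A \(k\)-{\em subcube} is a subset of \(Q_n\) obtained by prescribing the values of \(n-k\) coordinates and leaving the other \(k\) free. Any two vertices \(w,v\in Q_n\) are opposite corners of the subcube
\[[w,v]=\{y\in Q_n:\ y_i\in\{w_i,v_i\}\ \ \forall i\in[n]\},\]
whose dimension is \((n-\langle w,v\rangle)/2\). Throughout the paper we put
\[t=2k-n,\]
so that \([w,v]\) is a \(k\)-subcube exactly when \(\langle w,v\rangle=-t\).

Given a family of subcubes, a vertex is {\em private} to a member if it lies in that member and in no other. The family is {\em irredundant} if every member has a private vertex. Let \(M(n,k)\) denote the largest size of an irredundant family of \(k\)-subcubes of \(Q_n\).

The basic example is the {\em principal} family with centre \(v\), which consists of all the \(k\)-subcubes through \(v\):
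\[\mathcal{F}_v=\{[w,v]:\ \langle w,v\rangle=-t\}.\]
It has \(\binom nk\) members, and \(w\) is private to \([w,v]\). If \(k<n/2\), then \(\mathcal{F}_v\cup\mathcal{F}_{-v}\) is irredundant too, and is twice as large. If \(k\geq n/2\), no subcube can be added to \(\mathcal{F}_v\). Aharoni and Holzman \cite{aharoni} made the following conjecture (see \cite{ellis,meshulam}).

\begin{conjecture}[Aharoni--Holzman, 1991]
\label{conj:ah}
For all \(k>n/2\), we have \(M(n,k)=\binom nk\).
\end{conjecture}

Meshulam \cite{meshulam} proved that for all \(k\leq n\),
\begin{equation}
\label{eq:meshulam}
M(n,k)\leq\frac{2^n}{\sum_{i=0}^k\binom ni}\binom nk,
\end{equation}
which confirms the conjecture for \(k\geq\tfrac9{10}n\). Ellis \cite{ellis} derived (\ref{eq:meshulam}) from Bollob\'as' Inequality, and showed that it is always within a factor \(e\) of the truth. He also proved the conjectured bound for families in which every subcube contains one of two fixed antipodal vertices. For \(n=2k\), which lies just outside the range of the conjecture, he constructed an irredundant family of size \((\tfrac98+o(1))\binom nk\).

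The same problem has been studied in coding theory. The private vertices of an irredundant family of \((n-d)\)-subcubes form a {\em \(d\)-witness code}: each word can be told apart from all the others by reading \(d\) suitable coordinates. Conversely, every such code arises in this way. (In learning theory these are the concept classes of teaching dimension at most \(d\) \cite{goldman}.) Cohen, Randriam and Z\'emor \cite{crz} asked whether a largest \(d\)-witness code has size \(\binom nd\) for all \(d\leq n/2\); for \(d<n/2\) this is Conjecture \ref{conj:ah}. Makriyannis and Meyer \cite{mm} gave further constructions, and used semidefinite programming to prove them optimal for certain values of \(n\) and \(d\).

We disprove Conjecture \ref{conj:ah}. Our main result (Theorem \ref{thm:main}) is that for every \(\varepsilon>0\) there is a \(\delta>0\) such that
\begin{equation}
\label{eq:main}
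M(n,k)\geq\left(\frac43-\varepsilon\right)\binom nk\qquad\textrm{whenever }k\geq n/2\textrm{ and }\max\{1,t\}\leq\delta\sqrt n.
\end{equation}
In particular, \(M(2k-1,k)\geq(\tfrac43-o(1))\binom{2k-1}{k}\). For \(n=2k\), the bound (\ref{eq:main}) raises Ellis's constant from \(\tfrac98\) to \(\tfrac43\).

The range of \(k\) in (\ref{eq:main}) has the right order of magnitude. Indeed, (\ref{eq:meshulam}) and Hoeffding's inequality give
\[M(n,k)\leq\frac{1}{1-e^{-t^2/(2n)}}\binom nk\qquad\textrm{for }t>0,\]
so \(M(n,k)=(1+o(1))\binom nk\) as soon as \(t/\sqrt n\to\infty\).

The simplest form of our construction (Theorem \ref{thm:six}) already refutes the conjecture for all odd \(n\geq10^{22}\), with \(k=(n+1)/2\). It uses only subcubes through six fixed vertices, so Ellis's theorem on two antipodal vertices does not extend to a bounded number of vertices.

Our starting point was Ellis's example for \(n=2k\), in which a few coordinates are singled out and different patterns on those coordinates are treated differently. We use blocks of coordinates in place of single coordinates, and give the blocks very different sizes. The block sums of a typical vertex then have different orders of magnitude, all much larger than \(t\). This makes the construction insensitive to the exact value of \(t\), and it reduces irredundancy to a finite condition on signs. We carry out the reduction in Section \ref{sec:reduction}, and find suitable sign patterns in Section \ref{sec:lower}.

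\section{Reduction to a finite problem}
\label{sec:reduction}
Suppose that \([n]\) is partitioned into blocks \(B_0,B_1,\ldots,B_r\), with \(|B_0|\gg|B_1|\gg\cdots\gg|B_r|\). For \(w\in Q_n\), write
\[g_i(w)=\sum_{l\in B_i}w_l.\]
Let \(v\) be a vertex which is constant on each block. The signs of \(g_1(w),\ldots,g_r(w)\) cut the family \(\mathcal{F}_v=\{[w,v]:\langle w,v\rangle=-t\}\) into \(2^r\) pieces of nearly equal size, together with a small remainder. Our aim is to fit together more than \(2^r\) such pieces, taken from several different principal families.

The pieces are indexed as follows. A {\em type} of depth \(r\) is a triple
\[F=(s,\eta,\sigma),\qquad s,\eta\in\{-,+\}^r,\quad\sigma\in\{-,+\}.\]
We call \(s\) the {\em position} of \(F\), and \(\eta\) its {\em slope}. The {\em centre} of \(F\) is the vertex \(v_F\) equal to \(\sigma\) on \(B_0\), and to \(\sigma\eta_i\) on \(B_i\) for each \(i\in[r]\). The position records the signs of \(g_1(w),\ldots,g_r(w)\).

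Let \(F=(s,\eta,\sigma)\) and \(F'=(s',\eta',\sigma')\) be distinct types of depth \(r\). We say that \(F\) {\em threatens} \(F'\) if both of the following hold.
\begin{itemize}
\item[(T1)] For every \(i\in[r]\), we have \(s_i'\in\{s_i,\sigma\eta_i\}\).
\item[(T2)] Either \((s,\eta)=(s',\eta')\), or the least \(j\) with \((s_j,\eta_j)\neq(s_j',\eta_j')\) satisfies
\[\eta_j'=-\eta_j\quad\textrm{and}\quad s_j'=\sigma\eta_j.\]
\end{itemize}
A {\em scheme} of depth \(r\) is a set \(\mathcal{T}\) of types of depth \(r\), none of which threatens another. Its {\em density} is
\[\lambda(\mathcal{T})=|\mathcal{T}|/2^r.\]
For example, the \(2^r\) types with a given \(\eta\) and \(\sigma\) form a scheme of density 1, corresponding to a single principal family. The following theorem shows that any scheme of density greater than 1 refutes Conjecture \ref{conj:ah}.

\begin{theorem}
\label{thm:reduction}
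Let \(\mathcal{T}\) be a scheme of depth \(r\geq1\), and let \(K\geq3\) be an integer. Suppose that \(n/2\leq k\leq n\) and
\[\max\{1,t\}\leq K^{-(r+1)}\sqrt n.\]
Then there is an irredundant family of \(k\)-subcubes of \(Q_n\) of size at least
\[\left(1-\frac{3r+1}{K}\right)\lambda(\mathcal{T})\binom nk.\]
For a suitable choice of blocks, each of its members contains one of the centres \(v_F\), \(F\in\mathcal{T}\).
\end{theorem}
\begin{proof}
Put \(\tau=\max\{1,t\}\), and choose blocks of sizes
\[m_j=K^{2(r+1-j)}\tau^2\quad(j\in[r]),\qquad m_0=n-\sum_{j=1}^r m_j.\]
Since \(n\geq K^2m_1\) and \(\sum_{j=1}^r m_j\leq\tfrac98m_1\), we have \(m_0\geq(K^2-\tfrac98)m_1>0\). Hence,
\begin{equation}
\label{eq:sizes}
\frac{9m_1}{8m_0}\leq\frac{9}{8K^2-9}\leq\frac1K.
\end{equation}
Call a vertex \(w\) {\em separated} if
\begin{equation}
\label{eq:separated}
|g_j(w)|>2t+2\sum_{i>j}|g_i(w)|\qquad\forall j\in[r].
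\end{equation}
For \(F=(s,\eta,\sigma)\in\mathcal{T}\), let \(W_F\) be the set of separated vertices \(w\) such that \(\langle w,v_F\rangle=-t\) and \(g_i(w)\) has sign \(s_i\) for each \(i\in[r]\). Our family of \(k\)-subcubes is
\[\mathcal{A}=\{[w,v_F]:\ F\in\mathcal{T},\ w\in W_F\}.\]

\medskip
\noindent\textit{Claim 1:} Let \(F,F'\in\mathcal{T}\), \(w\in W_F\) and \(w'\in W_{F'}\). If \(w'\in[w,v_F]\), then \(F'=F\) and \(w'=w\).

\medskip
\noindent\textit{Proof of Claim 1:}
Write \(F=(s,\eta,\sigma)\), \(F'=(s',\eta',\sigma')\), \(g_i=g_i(w)\) and \(g_i'=g_i(w')\). Set \(\eta_0=\eta_0'=1\), and let
\[d_i=\sigma\eta_i(g_i'-g_i)\qquad(0\leq i\leq r).\]
The vertex \(w'\) is obtained from \(w\) by changing some coordinates so that they agree with \(v_F\), and \(d_i\) is twice the number of changes made in \(B_i\). So \(d_i\geq0\) for all \(i\), and
\begin{equation}
\label{eq:sumd}
\sum_{i=0}^r d_i=\langle w',v_F\rangle-\langle w,v_F\rangle=\langle w',v_F\rangle+t.
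\end{equation}
If \(F'=F\), this sum is zero, and so \(w'=w\).

Suppose then that \(F'\neq F\). If \(s_i'\neq s_i\), then \(g_i'-g_i\) has sign \(s_i'\) and modulus greater than \(|g_i'|\). As \(d_i\geq0\), it follows that
\begin{equation}
\label{eq:flip}
s_i'\neq s_i\quad\Longrightarrow\quad s_i'=\sigma\eta_i\ \textrm{ and }\ d_i>|g_i'|.
\end{equation}
In particular, (T1) holds. Since \(\mathcal{T}\) is a scheme, (T2) must fail. Thus there is a least \(j\) with \((s_j,\eta_j)\neq(s_j',\eta_j')\), and one of the following holds:
\begin{itemize}
\item[(a)] \(\eta_j'=\eta_j\) and \(s_j'\neq s_j\);
\item[(b)] \(\eta_j'=-\eta_j\) and \(s_j'=-\sigma\eta_j\).
\end{itemize}
The vector \(v_F-\sigma\sigma'v_{F'}\) is equal to \(\sigma(\eta_i-\eta_i')\) on \(B_i\), and this vanishes for \(i<j\). Since \(\langle w',v_{F'}\rangle=-t\), we obtain
\[\langle w',v_F\rangle=-\sigma\sigma't+\sum_{i\geq j}\sigma(\eta_i-\eta_i')g_i'.\]
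Combining this with (\ref{eq:sumd}), and then applying (\ref{eq:separated}) to \(w'\), gives
\[d_j\leq\sigma(\eta_j-\eta_j')g_j'+2t+2\sum_{i>j}|g_i'|<\sigma(\eta_j-\eta_j')g_j'+|g_j'|.\]
In case (a) this says that \(d_j<|g_j'|\), contradicting (\ref{eq:flip}). In case (b) it says that \(d_j<-2|g_j'|+|g_j'|<0\), which is also impossible. This proves Claim 1.

\medskip
By Claim 1, distinct pairs \((F,w)\) give distinct subcubes, and \(w\) is private to \([w,v_F]\). So \(\mathcal{A}\) is irredundant, and \(|\mathcal{A}|=\sum_{F\in\mathcal{T}}|W_F|\). The theorem now follows from the next claim.

\medskip
\noindent\textit{Claim 2:} For every \(F\in\mathcal{T}\),
\[|W_F|\geq2^{-r}\left(1-\frac{3r+1}{K}\right)\binom nk.\]

\medskip
\noindent\textit{Proof of Claim 2:}
We may assume that \(K>3r+1\). Let \(p(m,x)\) be the probability that a sum of \(m\) independent uniform signs equals \(x\), and let \(p(m)=\max_x p(m,x)\). Recall that \(p(m)\leq m^{-1/2}\), and that \(p(m)\) is non-increasing in \(m\). For \(x\geq0\) with \(x\equiv m\pmod 2\), we have
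\[p(m,x)-p(m,x+2)=\frac{2x+2}{m+x+2}\,p(m,x)\leq\frac{(x+2)^2-x^2}{2m}\,p(m).\]
Summing these inequalities, and using symmetry, we get
\begin{equation}
\label{eq:local}
p(m,x)\geq\left(1-\frac{x^2}{2m}\right)p(m)\qquad\forall x\equiv m\pmod 2.
\end{equation}

Now choose \(w\in Q_n\) uniformly at random, and write \(g_i=g_i(w)\); these are independent symmetric random variables. Let \(E\) be the event that \(w\) is separated. For any integer \(y\geq0\), the variable \(g_j\) takes at most \(y+1\) values in \([-y,y]\), so \(\Pr(|g_j|\leq y)\leq(y+1)/\sqrt{m_j}\). Also, \(\mathbb{E}|g_i|\leq\sqrt{m_i}\). Conditioning on the \(g_i\) with \(i>j\), we see that the \(j\)th inequality in (\ref{eq:separated}) fails with probability at most
\[\frac{1+2t+2\sum_{i>j}\sqrt{m_i}}{\sqrt{m_j}}\leq\frac{3+2\sum_{h=1}^{r-j}K^h}{K^{r-j+1}}\leq\frac3K,\]
using \(K\geq3\). Hence, \(\Pr(E)\geq1-3r/K\).

The condition \(\langle w,v_F\rangle=-t\) says that \(g_0=x\), where
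\[x=-\sigma t-\sum_{i=1}^r\eta_ig_i.\]
As \(t\equiv n\pmod2\), we always have \(x\equiv m_0\pmod2\). On the event \(E\), we have \(|x|\leq\tfrac32|g_1|\), by the case \(j=1\) of (\ref{eq:separated}). So, given values of \(g_1,\ldots,g_r\) for which \(E\) holds, (\ref{eq:local}) shows that \(g_0=x\) with probability at least
\[\left(1-\frac{9g_1^2}{8m_0}\right)p(m_0).\]
Both this quantity and the event \(E\) depend only on \(|g_1|,\ldots,|g_r|\). Given these moduli, and given \(E\), the \(2^r\) patterns of signs are equally likely. Since \(\mathbb{E}g_1^2=m_1\), we conclude from (\ref{eq:sizes}) that
\[\frac{|W_F|}{2^n}\geq2^{-r}\left(\Pr(E)-\frac{9m_1}{8m_0}\right)p(m_0)\geq2^{-r}\left(1-\frac{3r+1}{K}\right)p(m_0).\]
Finally, \(2^np(m_0)\geq2^np(n)\geq\binom nk\). This proves Claim 2, and the theorem.
\end{proof}

\section{Lower bounds}
\label{sec:lower}
We now look for schemes of density greater than 1. Such a scheme must contain two types with the same position. The smallest scheme with this property has depth 1:
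\[\mathcal{W}=\{(-,+,+),\ (-,-,-)\}.\]
Both of its types have \(s_1=-\) and \(\sigma\eta_1=+\), and their slopes differ, so (T2) fails in each direction. The scheme \(\mathcal{W}\) uses one position twice but leaves the other vacant, so its density is only 1. To gain anything, we must arrange for the same vacancies to pay for several doubled positions at once. The next lemma does this.

Call a scheme {\em doubled} if every position is the position of either no members or exactly two.

\begin{lemma}
\label{lem:product}
Let \(\mathcal{S}\) be a scheme of depth \(q\), and let \(\mathcal{T}\) be a scheme of depth \(r\geq0\). Let \(X\subset\{-,+\}^q\) be the set of positions of members of \(\mathcal{S}\), and let \(\rho=|X|/2^q\). Then there is a scheme \(\mathcal{S}*\mathcal{T}\) of depth \(q+r+3\) with
\begin{equation}
\label{eq:density}
\lambda(\mathcal{S}*\mathcal{T})=1-\rho+\tfrac14\lambda(\mathcal{S})+\tfrac34\rho\,\lambda(\mathcal{T}).
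\end{equation}
If \(\mathcal{S}\) and \(\mathcal{T}\) are doubled, then so is \(\mathcal{S}*\mathcal{T}\).
\end{lemma}
\begin{proof}
Write a position of depth \(q+r+3\) as \((a,b,c,u,z)\), where \(a,b,c\) are signs, \(u\in\{-,+\}^r\) and \(z\in\{-,+\}^q\). Let \(\boldsymbol{1}\) denote the all-plus vector of length \(r\). We define \(\mathcal{S}*\mathcal{T}\) to consist of the types \((s,\eta,\sigma)\) in the four classes below. In each row, all the letters (including \(\sigma\)) range freely, subject to the conditions shown.
\[
\begin{array}{c|c|c|l}
\textrm{Class}&\textrm{Position }s&\textrm{Slope }\eta&\textrm{Conditions}\\ \hline
\textrm{I}&(+,-,c,u,z)&(-,\sigma,+,\boldsymbol{1},\sigma z)&z\notin X\\
\textrm{II}&(-,b,-,u,z)&(-,+,\sigma,\boldsymbol{1},\sigma z)&z\notin X\\
\textrm{III}&(a,+,+,u,z)&(+,+,-,\boldsymbol{1},\zeta)&(z,\zeta,\sigma)\in\mathcal{S}\\
\textrm{IV}&(a,b,c,u,z)&(+,+,-,\xi,\sigma z)&(u,\xi,\sigma)\in\mathcal{T},\ z\in X,\\
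&&&(b,c)\neq(+,+)
\end{array}
\]
Classes I and II each have \(4\cdot2^r(2^q-|X|)\) members, class III has \(2\cdot2^r|\mathcal{S}|\), and class IV has \(6|X||\mathcal{T}|\). Adding these and dividing by \(2^{q+r+3}\) gives (\ref{eq:density}).

Types in different classes have different positions. Each position in class I or II is used twice. A position in class III is used as often as \(z\) is used in \(\mathcal{S}\), and a position in class IV as often as \(u\) is used in \(\mathcal{T}\). This proves the last assertion of the lemma.

It remains to check that we have a scheme. Suppose that one member \(F\) threatens another member \(F'\), and use primes for the data of \(F'\). We will use two observations.
\begin{itemize}
\item[(i)] If the slopes of \(F\) and \(F'\) agree in the first \(h\) coordinates, then so do their positions. This follows from (T2).
\item[(ii)] If \(F\) is in class I, II or IV, then \(z'=z\). This follows from (T1), since \(\sigma\eta_i=s_i\) in each of the last \(q\) coordinates.
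\end{itemize}

\medskip
\noindent\textit{Case 1: \(F\) and \(F'\) both lie in classes I and II.}
By (ii), \(z'=z\). By (i), \(a'=a\), so the two types are in the same class. If \(\sigma'=\sigma\), then their slopes are equal, and (i) gives \(F'=F\). Hence, \(\sigma'=-\sigma\). It follows, using (i) again, that the index \(j\) in (T2) is 2 for class I and 3 for class II. In either class \(s_j'=-\), whereas \(\sigma\eta_j=\sigma^2=+\). This contradicts (T2).

\medskip
\noindent\textit{Case 2: \(F\) and \(F'\) both lie in classes III and IV.}
By (i), \((a',b',c')=(a,b,c)\), so the two types are in the same class.

If this is class III, then (i) also gives \(u'=u\). So the positions and slopes agree outside the last \(q\) coordinates. Therefore \((z,\zeta,\sigma)\) and \((z',\zeta',\sigma')\) are distinct members of \(\mathcal{S}\), and the first threatens the second, a contradiction.

If it is class IV, then \(z'=z\) by (ii), so \((u,\xi,\sigma)\) and \((u',\xi',\sigma')\) are distinct members of \(\mathcal{T}\). They inherit (T1) from \(F\) and \(F'\). They also satisfy (T2): either \((u,\xi)=(u',\xi')\), or the first coordinate in which these differ is the first in which \(F\) and \(F'\) differ. Again we have a contradiction.

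\medskip
\noindent\textit{Case 3: one of \(F,F'\) lies in class I or II, and the other in class III or IV.}
Exactly one of \(z,z'\) lies in \(X\), so \(z'\neq z\). By (ii), \(F\) is in class III. The slopes differ in the first coordinate, so (T2) gives \(a'=\sigma\eta_1=\sigma\).

If \(\sigma=+\), then \(F'\) is in class I, so \(s_2'=-\). But \(s_2=\sigma\eta_2=+\), contradicting (T1). If \(\sigma=-\), then \(F'\) is in class II, so \(s_3'=-\). But \(s_3=\sigma\eta_3=+\), contradicting (T1) once more. This completes the proof.
\end{proof}

\subsubsection*{A counterexample with six centres}
Apply Lemma \ref{lem:product} with \(\mathcal{S}=\mathcal{W}\), taking \(\mathcal{T}\) to be the scheme of depth 0 whose only type has \(\sigma=+\). Here \(X=\{-\}\), \(\rho=\tfrac12\) and \(\lambda(\mathcal{S})=\lambda(\mathcal{T})=1\), so we obtain a scheme of depth 4 and density \(\tfrac98\). Its eighteen types are listed below according to their centres. A centre is specified by its values on \(B_0,\ldots,B_4\), and \(\pm\) means that both signs occur.
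\[
\begin{array}{c|l|c}
\textrm{Centre}&\textrm{Positions}&\textrm{Number}\\ \hline
(+,-,+,+,+)&(+,-,\pm,+),\ \ (-,\pm,-,+)&4\\
(-,+,+,-,+)&(+,-,\pm,+)&2\\
(-,+,-,+,+)&(-,\pm,-,+)&2\\
(+,+,+,-,+)&(\pm,+,+,-)&2\\
(-,-,-,+,+)&(\pm,+,+,-)&2\\
(+,+,+,-,-)&(\pm,b,c,-)\textrm{ with }(b,c)\neq(+,+)&6
\end{array}
\]
Of the sixteen positions, six are used twice, six are used once, and only four are vacant.

\begin{theorem}
\label{thm:six}
If \(1\leq2k-n\leq10^{-11}\sqrt n\), then there is an irredundant family of more than \(\binom nk\) \(k\)-subcubes of \(Q_n\), each passing through one of six fixed vertices. In particular, Conjecture \ref{conj:ah} is false.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:reduction} to the scheme above, with \(r=4\) and \(K=150\). Its hypothesis holds because \(150^5<10^{11}\). The resulting family has size at least
\[\frac{137}{150}\cdot\frac98\binom nk>\binom nk.\qedhere\]
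\end{proof}

Ellis \cite{ellis} also conjectured that for \(n>5\) and \(k>n/2\), every irredundant family of exactly \(\binom nk\) \(k\)-subcubes is principal. This fails too.

\begin{corollary}
If \(1\leq2k-n\leq10^{-11}\sqrt n\), then there is an irredundant family of exactly \(\binom nk\) \(k\)-subcubes of \(Q_n\) which is not principal.
\end{corollary}
\begin{proof}
Take any \(\binom nk\) members of the family in Theorem \ref{thm:six}. They do not form a maximal irredundant family, whereas principal families are maximal when \(k\geq n/2\) (see \cite{ellis}).
\end{proof}

\subsubsection*{Iterating the construction}
We get more by feeding the output of Lemma \ref{lem:product} back into both of its inputs.

\begin{theorem}
\label{thm:main}
For every \(\varepsilon>0\) there is a \(\delta>0\) such that if \(k\geq n/2\) and \(\max\{1,2k-n\}\leq\delta\sqrt n\), then
\[M(n,k)\geq\left(\frac43-\varepsilon\right)\binom nk.\]
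\end{theorem}
\begin{proof}
Let \(\mathcal{S}_0=\mathcal{W}\), and for \(i\geq0\) let \(\mathcal{S}_{i+1}=\mathcal{S}_i*\mathcal{S}_i\). Write \(\lambda_i=\lambda(\mathcal{S}_i)\). By Lemma \ref{lem:product}, every \(\mathcal{S}_i\) is a doubled scheme, so the proportion of positions that it uses is \(\lambda_i/2\). Hence, (\ref{eq:density}) becomes
\[\lambda_0=1,\qquad\lambda_{i+1}=1-\tfrac14\lambda_i+\tfrac38\lambda_i^2.\]
We can rewrite the recurrence as
\[\frac43-\lambda_{i+1}=\frac{3\lambda_i+2}{8}\left(\frac43-\lambda_i\right).\]
The factor \((3\lambda_i+2)/8\) lies between 0 and \(\tfrac34\) when \(0\leq\lambda_i\leq\tfrac43\). So by induction,
\[0\leq\frac43-\lambda_i\leq\frac13\left(\frac34\right)^i\qquad\forall i\geq0.\]

Given \(\varepsilon>0\), choose \(i\) with \(\lambda_i\geq\tfrac43-\tfrac12\varepsilon\), and let \(r\) be the depth of \(\mathcal{S}_i\). Choose an integer \(K\geq3\) with \((3r+1)/K\leq\tfrac38\varepsilon\), and put \(\delta=K^{-(r+1)}\). Theorem \ref{thm:reduction} then gives
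\[M(n,k)\geq\left(1-\tfrac38\varepsilon\right)\lambda_i\binom nk\geq\left(\frac43-\varepsilon\right)\binom nk,\]
as required.
\end{proof}

When \(k\geq n/2\), the denominator in (\ref{eq:meshulam}) is at least \(2^{n-1}\). So for \(0\leq k-n/2=o(\sqrt n)\), we now know that
\begin{equation}
\label{eq:window}
\left(\frac43-o(1)\right)\binom nk\leq M(n,k)\leq2\binom nk.
\end{equation}
In terms of codes, for \(0\leq n/2-d=o(\sqrt n)\) there is a \(d\)-witness code of length \(n\) with at least \((\tfrac43-o(1))\binom nd\) words. This gives a negative answer to the question of Cohen, Randriam and Z\'emor for \(d<n/2\) as well as for \(d=n/2\).

\section{Conclusion}
Principal families are not even asymptotically optimal when \(k-n/2\) is a sufficiently small multiple of \(\sqrt n\). We have not determined the true constant in (\ref{eq:window}). A natural first step would be to decide whether some scheme has density greater than \(\tfrac43\). By Theorem \ref{thm:reduction}, schemes of density approaching 2 would show that Meshulam's bound is asymptotically sharp at \(n=2k-1\), as it is exactly sharp at \(n=2k+1\).

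Our construction needs \(t\) to be small compared with the typical sum over the smallest block, and it gives nothing when \(t/\sqrt n\) is large. This suggests a corrected form of Conjecture \ref{conj:ah}: is there an absolute constant \(C\) such that \(M(n,k)=\binom nk\) whenever \(k\geq n/2+C\sqrt n\)? By Theorem \ref{thm:six}, the term \(\sqrt n\) could not be replaced by anything of smaller order.

Finally, we have made no attempt to optimize the constants in Theorem \ref{thm:six}. It would be interesting to know the least \(n\) for which Conjecture \ref{conj:ah} fails, and the least number of vertices that can meet every member of a counterexample.

\end{document}
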